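\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\G}{\mathbb G}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A Short Proof of Cantor Spectrum]{A Short Proof of Generic Cantor Spectrum for CMV and Jacobi Matrices over Generalized Skew-Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Jun's theorem that CMV and Jacobi matrices over a generalized skew-shift have Cantor spectrum for generic continuous sampling maps. The main step is a formula for an almost invariant continuous line field, as the minimum of finitely many pseudo-orbits. An explicit change of the sampling map then makes the cocycle uniformly hyperbolic.
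\end{abstract}

\maketitle

\section{Introduction}

Throughout, $T$ is a minimal and uniquely ergodic homeomorphism of a compact metric space $X$, with invariant probability measure $\mu$. We assume that $T$ is a \emph{generalized skew-shift}: there are an infinite compact abelian group $\G$, an element $g\in\G$ and a continuous surjection $h:X\to\G$ with $h(Tx)=h(x)+g$. Sampling continuous functions along the orbits of $T$ produces CMV and Jacobi matrices, and Jun \cite{Jun} proved that their spectra are generically Cantor sets. The purpose of this paper is to prove this theorem by a much shorter route.

The link with dynamics goes back to Johnson \cite{Johnson}. In the versions of Damanik \emph{et al} \cite{DFLY} for CMV matrices and of Marx \cite{Marx} for Jacobi matrices, it says that a spectral parameter lies outside the spectrum exactly when the associated cocycle is uniformly hyperbolic. By Baire's theorem, the problem is therefore to obtain uniform hyperbolicity at a given spectral parameter by a small change of the sampling map.

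Avila, Bochi and Damanik \cite{ABD09} solved this problem for Schr\"odinger operators. They first perturb within all $SL(2,\R)$-cocycles. Bochi's theorem removes the Lyapunov exponent, and Furman's theorem gives uniformly subexponential growth. A tower construction in the hyperbolic disk then gives a conjugacy to rotations, and a second tower construction solves a cohomological equation. Finally, a projection lemma restores the Schr\"odinger form. Jun's proof takes the density theorem and the localization lemma of \cite{ABD09} as input, and adds a return to the CMV or Jacobi form. Damanik and Li \cite{DL} later showed that generically all gaps are open, using the accessibility theorem of \cite{ABD12} and new projection lemmas. For one-frequency Schr\"odinger operators, generic Cantor spectrum is now known in the smooth and analytic categories as well, by other methods \cite{LYZ,WX}.

None of these perturbation results is used here. We take two small perturbations of the projective action, one turning faster and one slower. If the cocycle is not uniformly hyperbolic, their rotation numbers differ. Starting from an eigenfunction of $T$ whose frequency lies between the two, we run the fast system forward and the slow system backward, and take the minimum of all the resulting angles. This minimum is a continuous, almost invariant line field. Explicit formulas for the new sampling map make it invariant, with a nonzero growth rate.

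\section{Statement of results}

For a continuous map $A$ from $X$ to $SL(2,\R)$ or $SU(1,1)$, write $A^n(x)=A(T^{n-1}x)\cdots A(x)$.

\begin{defn}
The cocycle $(T,A)$ is \emph{uniformly hyperbolic} if there are $c>0$ and $\sigma>1$ such that $\|A^n(x)\|\ge c\sigma^n$ for all $x\in X$ and $n\ge1$.
\end{defn}

This is equivalent to the usual definition by an invariant splitting; see \cite[Chapter 2]{Viana}. A property is \emph{generic} if it holds on a dense $G_\delta$ set for the uniform norm.

\subsection{CMV matrices}

Let $\D$ be the open unit disk and $f\in C^0(X,\D)$. Given $x\in X$, set $\alpha_n=f(T^nx)$ and $\rho_n=(1-|\alpha_n|^2)^{1/2}$. The extended CMV matrix is the unitary operator
\[
\mathcal E_x=\Big(\bigoplus_{n\text{ even}}\Theta_n\Big)\Big(\bigoplus_{n\text{ odd}}\Theta_n\Big),
\qquad
\Theta_n=\begin{bmatrix}\overline{\alpha_n}&\rho_n\\ \rho_n&-\alpha_n\end{bmatrix},
\]
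on $\ell^2(\Z)$, where $\Theta_n$ acts on the coordinates $n,n+1$. Its spectrum $\Sigma$ does not depend on $x$. By \cite{DFLY}, a point $z\in\partial\D$ lies outside $\Sigma$ if and only if the Szeg\H{o} cocycle
\[
\overline A(f(x),z)=\frac{1}{z^{1/2}\sqrt{1-|f(x)|^2}}
\begin{bmatrix}z&-\overline{f(x)}\\ -f(x)z&1\end{bmatrix}
\]
is uniformly hyperbolic.

\begin{thm}[Jun]\label{t.cmv}
For generic $f\in C^0(X,\D)$, the set $\partial\D\setminus\Sigma$ is dense in $\partial\D$, and $\Sigma$ is a Cantor set.
\end{thm}

\subsection{Jacobi matrices}

Let $a,b\in C^0(X,\R)$ with $a>0$. Given $x\in X$, set $a_n=a(T^nx)$ and $b_n=b(T^nx)$, and define $H_x$ on $\ell^2(\Z)$ by
\[
(H_xu)_n=a_nu_{n+1}+b_nu_n+a_{n-1}u_{n-1}.
\]
Again the spectrum $\Sigma$ does not depend on $x$. By \cite{Marx}, a point $E\in\R$ lies outside $\Sigma$ if and only if the cocycle
\[
A_{E,a,b}(x)=\frac1{a(x)}\begin{bmatrix}E-b(x)&-1\\ a(x)^2&0\end{bmatrix}
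\]
is uniformly hyperbolic.

\begin{thm}[Jun]\label{t.jacobi}
Fix any positive $a\in C^0(X,\R)$. For generic $b\in C^0(X,\R)$, the set $\R\setminus\Sigma$ is dense in $\R$, and $\Sigma$ is a Cantor set.
\end{thm}

\subsection{Discussion of the results}\label{s.disc}

The content of both theorems is the density statement, because $\Sigma$ never has isolated points. We recall the standard reason. At an isolated point, the spectral projection $P_x$ would have trace $1$ or $2$ for every $x$, since the eigenvalue equation has a two-dimensional solution space. But $\int\langle\delta_n,P_x\delta_n\rangle\,d\mu$ is nonnegative and $2$-periodic in $n$, so its sum over $n$ is $0$ or $\infty$.

The two spectral characterizations above are the only results from the literature on these operators that the density proof uses. Several of its ideas do have earlier sources. The Baire argument is that of \cite{ABD09,Jun}. Reaching uniform hyperbolicity through an invariant line field is the strategy of Cong \cite{Cong} for bounded measurable cocycles, where towers are used. Lemma~\ref{l.rot} is due to Herman \cite{Herman}. Lemma~\ref{l.sep} is a form of the known fact that a locally constant rotation number forces uniform hyperbolicity \cite{Johnson,ABD12}. We prove it by the classical contraction of the Hilbert metric of a cone, followed by a count of turns as in Bjerkl\"ov and J\"ager \cite{BJ}.

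The step that we have not found elsewhere is Proposition~\ref{p.min}, which replaces the perturbation theory of \cite{ABD09}. Taking an extremum over orbit segments is familiar from Poincar\'e's semiconjugacy and from ergodic optimization. The closest statement we know is Bousch's two-sided Ma\~n\'e lemma \cite{Bousch}, which concerns additive cocycles.

\section{Results for $SL(2,\R)$-cocycles}

We identify a line through the origin of $\R^2$ with its angle in $\R/\pi\Z$. A \emph{line field} is a continuous map $\ell:X\to\R/\pi\Z$. It is \emph{invariant} under $A$ if $A(x)\ell(x)=\ell(Tx)$ for all $x$.

A \emph{circle cocycle} is a continuous map $(x,\theta)\mapsto F_x(\theta)$ from $X\times\R$ to $\R$ such that each $F_x$ is strictly increasing and $F_x(\theta+\pi)=F_x(\theta)+\pi$. For $n\in\Z$, we write the $n$-th iterate of the homeomorphism $(x,\theta)\mapsto(Tx,F_x(\theta))$ as $(T^nx,F^n_x(\theta))$. We say that $F$ \emph{lifts} $A\in C^0(X,SL(2,\R))$ if $A(x)$ always maps the line of angle $\theta$ to the line of angle $F_x(\theta)$.

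\begin{lem}\label{l.rot}
For every circle cocycle $F$ there is a number $\rot F$ such that $F^n_x(\theta)-\theta=n\rot F+o(|n|)$ as $n\to\pm\infty$, uniformly in $(x,\theta)$.
\end{lem}

\begin{proof}
For $n>0$, the left side is a Birkhoff sum of the continuous function $F_x(\theta)-\theta$ on $X\times\R/\pi\Z$, and it differs from $F^n_x(0)$ by at most $\pi$. Every invariant probability measure on this space projects to $\mu$, so it gives this function the integral $\lim\frac1n\int F^n_x(0)\,d\mu$. As all these integrals agree, the Birkhoff averages converge uniformly. The case $n<0$ follows by inversion.
\end{proof}

\begin{lem}\label{l.sep}
Let $F$ lift $A$, and let $F^\pm$ be circle cocycles such that
\begin{equation}\label{e.order}
F^-\le F\le F^+\quad\text{and}\quad (F^-)^2<F^2<(F^+)^2\quad\text{on }X\times\R.
\end{equation}
If $(T,A)$ is not uniformly hyperbolic, then $\rot F^-<\rot F^+$.
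\end{lem}

\begin{proof}
Let $\Delta_n(x,\theta)=(F^+)^n_x(\theta)-(F^-)^n_x(\theta)$. By monotonicity, once an orbit of $F^+$ leads an orbit of $F^-$ by at least (or more than) $k\pi$, it does so forever. We claim that
\begin{equation}\label{e.turn}
\text{there are $x_0$ and $N\geq1$ with }\Delta_N(x_0,\theta)>\pi\text{ for all }\theta .
\end{equation}
This suffices. Indeed, by compactness \eqref{e.turn} holds on a neighborhood of $x_0$, and by minimality every orbit enters that neighborhood within a bounded time $M$. So $\Delta_{M+N}\ge\pi$ everywhere. Iterating gives $\Delta_{k(M+N)}\ge k\pi$, whence $\rot F^+-\rot F^-\ge\pi/(M+N)$.

Suppose that \eqref{e.turn} fails. Fix $\delta\in(0,\pi/2)$ with $(F^-)^2+\delta\le F^2\le(F^+)^2-\delta$. Given any $x$ and $N\ge1$, choose $\theta$ with $\Delta_{2N}(x,\theta)\le\pi$, and put
\[
\theta_n=F^{2n}_x(\theta),\qquad \theta^\pm_n=(F^\pm)^{2n}_x(\theta),\qquad v_n=A^{2n}(x)\begin{bmatrix}\cos\theta\\ \sin\theta\end{bmatrix}.
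\]
For $1\le n\le N$, the angles $\theta_n-\theta_n^-$ and $\theta_n^+-\theta_n$ are at least $\delta$, and their sum is at most $\pi$. Hence
\[
c_n:=\cot(\theta_n-\theta_n^-)+\cot(\theta_n^+-\theta_n)\in[0,2\cot\delta].
\]
If $v^\pm$ are any vectors spanning the lines of angles $\theta_n^\pm$, then
\[
\frac{c_n}{\|v_n\|^2}=\frac{\det(v^-,v^+)}{\det(v^-,v_n)\det(v_n,v^+)} .
\]
Let $1\le n<N$ and apply $A^2(T^{2n}x)$ to the three vectors. The right side does not change. The new lines have angles
\[
F^2_{T^{2n}x}(\theta_n^-)\in[\theta_{n+1}^-+\delta,\,\theta_{n+1}),\qquad
F^2_{T^{2n}x}(\theta_n^+)\in(\theta_{n+1},\,\theta^+_{n+1}-\delta].
\]
Since $\cot'\le-1$ on $(0,\pi)$, it follows that
\[
\frac{c_{n+1}+2\delta}{\|v_{n+1}\|^2}\le\frac{c_n}{\|v_n\|^2}\le\gamma\,\frac{c_n+2\delta}{\|v_n\|^2},
\qquad \gamma:=\frac{\cot\delta}{\cot\delta+\delta}<1 .
\]
Thus $2\delta\|v_N\|^{-2}\le C\gamma^N$, with $C$ independent of $x$ and $N$. So $\|A^{2N}(x)\|$ grows exponentially, uniformly in $x$. As $A$ is bounded, $(T,A)$ is uniformly hyperbolic, a contradiction.
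\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{p.min}
Let $F^-\le F^+$ be circle cocycles with $\rot F^-<\rot F^+$. Then there is a line field $\ell$ with the following property: whenever $\theta\in\R$ is an angle of $\ell(x)$, the line $\ell(Tx)$ has an angle in $[F^-_x(\theta),F^+_x(\theta)]$.
\end{prop}

\begin{proof}
By minimality, the multiples of $g$ are dense in $\G$, so a character $\chi:\G\to\R/\pi\Z$ is determined by $\chi(g)$. An infinite compact abelian group has infinitely many characters. The values $\chi(g)$ therefore form an infinite, hence dense, subgroup of $\R/\pi\Z$. Taking $\xi=\chi\circ h$ for a suitable $\chi$, we obtain a continuous $\xi:X\to\R/\pi\Z$ and $\omega\in\R$ with
\[
\xi(Tx)=\xi(x)+\omega \pmod\pi,\qquad \rot F^-<\omega<\rot F^+ .
\]

For $x\in X$ and $s\in\R$, define
\[
u(x,s)=\min_{n\in\Z}u_n(x,s),\qquad
u_n(x,s)=\begin{cases}(F^+)^n_{T^{-n}x}(s-n\omega),&n\ge0,\\[2pt] (F^-)^n_{T^{-n}x}(s-n\omega),&n\le0.\end{cases}
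\]
By Lemma~\ref{l.rot}, $u_n(x,s)-s=n(\rot F^\pm-\omega)+o(|n|)$ as $n\to\pm\infty$. This tends uniformly to $+\infty$ in both directions, while $u_0(x,s)=s$. So the minimum can be taken over a fixed finite set of indices, and $u$ is continuous. Also $u(x,s+\pi)=u(x,s)+\pi$.

By definition, $u_{n+1}(Tx,s+\omega)$ equals $F^+_x(u_n(x,s))$ if $n\ge0$, and equals $F^-_x(u_n(x,s))$ if $n<0$. In either case,
\[
F^-_x(u_n(x,s))\le u_{n+1}(Tx,s+\omega)\le F^+_x(u_n(x,s)).
\]
Increasing maps commute with minima, so minimizing over $n$ gives
\[
F^-_x(u(x,s))\le u(Tx,s+\omega)\le F^+_x(u(x,s)).
\]
Hence $\ell(x)=u(x,\xi(x))\bmod\pi$ is well defined, is continuous, and has the required property.
\end{proof}

Finally, we record how an invariant line field detects uniform hyperbolicity.

\begin{lem}\label{l.growth}
If the line field $\ell$ is invariant under $A$, then $\frac1n\log\|A^n(x)v\|$ converges to a constant $\lambda(A,\ell)$, uniformly in $x\in X$ and unit $v\in\ell(x)$. If $\lambda(A,\ell)\ne0$, then $(T,A)$ is uniformly hyperbolic.
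\end{lem}

\begin{proof}
These are the Birkhoff averages of the continuous function $x\mapsto\log\|A(x)|_{\ell(x)}\|$, so unique ergodicity gives the first claim. For the second, note that $\|B\|=\|B^{-1}\|\ge\max(\|Bv\|,\|Bv\|^{-1})$ for $B\in SL(2,\R)$ and $\|v\|=1$.
\end{proof}

\section{Proof of results}

\subsection{Proof for CMV matrices}

Fix $z\in\partial\D$ and $\zeta=z^{1/2}$. The matrix $\overline A(f(x),z)$ preserves the real plane $\{(w,\bar w):w\in\C\}$, and acts on $w\in\C=\R^2$ by
\[
S_f(x)w=\frac{\zeta w-\overline{f(x)\zeta w}}{\sqrt{1-|f(x)|^2}} .
\]
Thus $S_f$ is an $SL(2,\R)$-cocycle, conjugate to the Szeg\H{o} cocycle by a constant unitary matrix. For $|w|=1$ we have
\begin{equation}\label{e.kappa}
S_f(x)w=\zeta w\,\kappa\big(-\overline{f(x)zw^2}\big),\qquad \kappa(\beta):=\frac{1+\beta}{\sqrt{1-|\beta|^2}} .
\end{equation}
The map $\kappa$ is a homeomorphism from $\D$ onto the half-plane $\operatorname{Re}c>0$; substitution shows that its inverse is $c\mapsto(c^2-1)/(|c|^2+1)$. In particular, with the principal argument of $\kappa$,
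\[
F_x(\theta)=\theta+\arg\zeta+\arg\kappa\big(-\overline{f(x)z}\,e^{-2i\theta}\big)
\]
lifts $S_f$.

\begin{prop}\label{p.cmv}
The maps $f\in C^0(X,\D)$ for which $(T,S_f)$ is uniformly hyperbolic are dense.
\end{prop}

\begin{proof}
Suppose that $(T,S_f)$ is not uniformly hyperbolic, and let $0<\epsilon<\pi/2$. The circle cocycles $F^\pm=F\pm\epsilon$ satisfy \eqref{e.order}. Lemma~\ref{l.sep} and Proposition~\ref{p.min} give a line field $\ell$ with
\[
\ell(Tx)=e^{it(x)}S_f(x)\ell(x),\qquad |t(x)|\le\epsilon .
\]
The function $t$ is continuous, being the angle between two line fields that are never perpendicular.

Let $q(x)=zw^2$, where $w$ is either unit vector in $\ell(x)$. Then $q$ is continuous. For $|s|\le\epsilon$, define $f_s$ by
\[
\kappa\big(-\overline{f_s\,q}\big)=e^{s+it}\,\kappa\big(-\overline{f\,q}\big).
\]
The values of $\kappa(-\overline{fq})$ lie in a compact subset of the half-plane that depends only on $\|f\|_{C^0}$. So for small $\epsilon$ the map $f_s\in C^0(X,\D)$ is well defined, and $\sup_{|s|\le\epsilon}\|f_s-f\|_{C^0}\to0$ as $\epsilon\to0$. By \eqref{e.kappa},
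\[
S_{f_s}(x)w=e^{s+it(x)}S_f(x)w\qquad\text{for }w\in\ell(x).
\]
Therefore $\ell$ is invariant under every $S_{f_s}$, and $\lambda(S_{f_s},\ell)=\lambda(S_{f_0},\ell)+s$. This vanishes for at most one $s$, and Lemma~\ref{l.growth} applies to all the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.cmv}]
For each $z$, the set of $f$ with $z\notin\Sigma$ is dense by Proposition~\ref{p.cmv}. It is open because $\mathcal E_x$ depends on $f$ continuously in norm. The space $C^0(X,\D)$ is open in a Banach space, so Baire's theorem applies to the intersection of these sets over a countable dense set of $z$. For $f$ in this intersection, the compact set $\Sigma$ is nowhere dense. By Section~\ref{s.disc}, it is a Cantor set.
\end{proof}

\subsection{Proof for Jacobi matrices}

Fix $E$ and $a$, and write $A_b=A_{E,a,b}$. We describe a line by its slope $m=\tan\theta\in\R\cup\{\infty\}$. The matrix $A_b(x)$ acts on slopes by
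\begin{equation}\label{e.slope}
m\longmapsto\frac{a(x)^2}{E-b(x)-m}.
\end{equation}
It sends $\infty$ to $0$, so $A_b$ has a lift $F$ with $F_x(\pi/2)=\pi$. A change of $b$ is a shear:
\begin{equation}\label{e.shear}
A_{b+t}(x)=A_b(x)\begin{bmatrix}1&0\\ t(x)&1\end{bmatrix}.
\end{equation}
Shears cannot move the vertical line, so we choose $F^\pm$ to agree with $F$ there. This is the reason for using second iterates in \eqref{e.order}.

\begin{lem}\label{l.inv}
If $(T,A_b)$ is not uniformly hyperbolic and $0<\epsilon<1$, then there is $t\in C^0(X,\R)$ with $\|t\|_{C^0}\le\epsilon$ such that $A_{b+t}$ has an invariant line field.
\end{lem}

\begin{proof}
Let $P^\pm$ be the increasing homeomorphisms of $\R$ that fix each point of $\pi/2+\pi\Z$ and act on finite slopes by $m\mapsto m\pm\epsilon/(1+m^2)$. Put $F^\pm_x=F_x\circ P^\pm$. Then $F^-\le F\le F^+$, and both inequalities are strict except at vertical angles. By \eqref{e.slope}, no orbit is vertical twice in a row, so \eqref{e.order} holds.

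Let $\ell$ be the line field given by Lemma~\ref{l.sep} and Proposition~\ref{p.min}, and let $m(x)$ be its slope. If $\theta$ is an angle of $\ell(x)$, then $\ell'(x):=A_b(x)^{-1}\ell(Tx)$ has an angle in $[P^-(\theta),P^+(\theta)]$. So where $m(x)=\infty$, the line $\ell'(x)$ is also vertical, and we set $t(x)=0$. Elsewhere $\ell'(x)$ has slope $m(x)+t(x)$, with
\[
|t(x)|\le\frac{\epsilon}{1+m(x)^2}.
\]
The function $t$ is continuous on the open set $\{m\ne\infty\}$, and this bound makes it continuous at the remaining points. The shear in \eqref{e.shear} maps $\ell(x)$ to $\ell'(x)$, so $\ell$ is invariant under $A_{b+t}$.
\end{proof}

\begin{prop}\label{p.jacobi}
The maps $b\in C^0(X,\R)$ for which $(T,A_b)$ is uniformly hyperbolic are dense.
\end{prop}

\begin{proof}
Fix $x_0\in X$. The condition that $b(x_0)\ne E$ and $b(Tx_0)\neq E$ is open and dense. By Lemma~\ref{l.inv}, it is thus enough to approximate those $b$ that satisfy this condition and for which $A_b$ has an invariant line field $\ell$. Let $m$ be the slope of $\ell$.

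The open set $V=\{x:m(x)\ne0,\infty\}$ is not empty. Otherwise \eqref{e.slope} would give $m(y)=0$ for $y=x_0$ or $y=Tx_0$, and then $m(Ty)=a(y)^2/(E-b(y))$ would put $Ty$ in $V$. Choose a continuous $\psi\ge0$, not identically zero, with $\supp\psi\subset V$. Since $m(x)=\infty$ implies $m(Tx)=0$, the slope $m$ is finite on the compact set $K=\supp\psi\cup T^{-1}(\supp\psi)$.

For $s\in\R$, set $b_s=b$ where $m=\infty$, and elsewhere define $b_s$ by
\[
E-b_s=e^{-s\psi}\,m+e^{s\psi\circ T}(E-b-m).
\]
Then $b_s=b$ outside $K$. So $b_s$ is continuous, and $b_s\to b$ uniformly as $s\to0$. With $D_s(x)=\operatorname{diag}(1,e^{-s\psi(x)})$, we have
\begin{equation}\label{e.dilate}
A_{b_s}(x)D_s(x)v=e^{s\psi(Tx)}D_s(Tx)A_b(x)v\qquad\text{for }v\in\ell(x).
\end{equation}
Indeed, this is trivial for $x\notin K$. For $x\in K$ and $v=(1,m(x))$, both sides equal
\[
\frac1{a(x)}\begin{bmatrix}e^{s\psi(Tx)}\big(E-b(x)-m(x)\big)\\ a(x)^2\end{bmatrix}.
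\]
By \eqref{e.dilate}, the line field $D_s\ell$ is invariant under $A_{b_s}$. Iterating \eqref{e.dilate}, and using that $D_s$ and $D_s^{-1}$ are bounded, we get
\[
\lambda(A_{b_s},D_s\ell)=\lambda(A_b,\ell)+s\int\psi\,d\mu .
\]
The integral is positive, because $\mu$ has full support by minimality. So Lemma~\ref{l.growth} applies for all $s$ with at most one exception.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.jacobi}]
For each $E$, the set of $b$ with $E\notin\Sigma$ is open by norm continuity of $H_x$, and dense by Proposition~\ref{p.jacobi}. Intersect these sets over $E\in\mathbb Q$ and conclude as for Theorem~\ref{t.cmv}.
\end{proof}

\begin{rem}
The group $\G$ was used only to find $\xi$ and $\omega$ in Proposition~\ref{p.min}. That proof works equally well if $\xi(Tx)=\xi(x)+\varphi(x)\pmod\pi$ for some $\varphi\in C^0(X,\R)$ with $\rot F^-<\int\varphi\,d\mu<\rot F^+$. One sets $G_x(s)=s+\varphi(x)$, and replaces $s+\omega$ by $G_x(s)$ and $s-n\omega$ by $G^{-n}_x(s)$. Up to a factor $\pi$, the integrals of all functions $\varphi$ that admit such a $\xi$ form the Schwartzman group of $T$. Hence both theorems hold for every strictly ergodic $T$ whose Schwartzman group is dense in $\R$. When $T$ also has a non-periodic finite-dimensional factor, this is contained in \cite{DL}.
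\end{rem}

\end{document}
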